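# Hardness of Approximating the Smallest Two-Dimensional Straight-Line Program

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finding a small straight-line program (SLP) that derives a given two-dimensional string of size $N\times N$. In one dimension, the smallest SLP can be approximated within a logarithmic factor in polynomial time. In two dimensions, the best published ratio is $O(N^{4/3})$, and only a constant ratio close to $1$ was known to be NP-hard. Carfagna, Manzini, Romana, Sciortino, and Urbina asked whether guarantees like the one-dimensional ones are possible.

We show that they are not, even for binary strings. The ratio $2^{(\log N)^{1-\epsilon}}$ is NP-hard to achieve for every $\epsilon>0$. The Exponential Time Hypothesis (ETH) excludes $N^{c/\log\log\log N}$ for some $c>0$, and Gap-ETH excludes every ratio $N^{o(1)}$. If the string is itself given by a 2D SLP of size $n$, then the ratio $n^{1-\epsilon}$ is NP-hard, so returning the input is essentially optimal. All these bounds survive when the output may use run-length rules and holes. Our reductions are built from the strings that Boneh, Gabory, Gawrychowski, and Górkiewicz used to show that 2D SLPs cannot be balanced, which are cheap to derive but expensive to cut.

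## 1 Introduction

Grammar compression represents a string by a straight-line program (SLP), that is, a context-free grammar deriving only this string. The cost of storing and querying the string is then measured by the size of the SLP. Such bounds are useful only if a small SLP can be found.

For one-dimensional strings, finding the smallest SLP is NP-hard, and so is approximating its size within $8569/8568$ [6]. NP-completeness over the binary alphabet was shown very recently [7]. On the other hand, Rytter [18] and Charikar et al. [6] gave polynomial-time algorithms with ratio $O(\log N)$ for strings of length $N$. A polylogarithmic ratio is achievable even when the input is already compressed [14].

A two-dimensional SLP builds a rectangular array by horizontal and vertical concatenations. Berman et al. [3] studied pattern matching on such grammars, and efficient random access was obtained in [5, 8, 4]. Much less is known about constructing them. Hayashida, Ruan, and Akutsu [12] gave an algorithm with ratio $O(N^{4/3})$ for $N\times N$ strings. Carfagna et al. [5] noted that the problem inherits NP-hardness from one dimension. They asked whether the one-dimensional methods can be generalized while still producing grammars of size provably close to the optimum. To our knowledge, no hardness beyond the one-dimensional bounds was known.

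Our starting point is a paper on a different question. Boneh, Gabory, Gawrychowski, and Górkiewicz [4] proved that reducing the depth of a 2D SLP can increase its size almost $N$ times. Strengthening a gadget from [3], they constructed a string with a tiny 2D SLP whose central rows are incompressible. A small grammar cannot cut along such a row, and so a spiral of these strings dictates the shape of the derivation. We use the same strings to offer the grammar a choice. It has to cut some of them, and it pays only once for all copies of the same one. Choosing the cheapest cuts is then a hard covering problem.

**Explicitly given strings.** We reduce from minimizing the number of true variables that satisfy a monotone formula of depth three, and lose only a constant factor in the ratio. This answers the question of Carfagna et al. in the negative: unless P = NP, no polynomial-time algorithm has ratio $2^{(\log N)^{1-\epsilon}}$, and in particular none has a polylogarithmic ratio. Under Gap-ETH, no subpolynomial ratio is achievable (Theorem 5.1). For comparison, we observe that a lemma from [4] yields the ratio $O(N\log N)$.

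**Compressed strings.** Given a 2D SLP of size $n$ whose smallest equivalent has size $g$, it is NP-hard to find an equivalent one of size $n^{1-\epsilon}g^{c}$, for all constants $\epsilon>0$ and $c\ge 1$ (Theorem 6.1). The exponent of $n$ is optimal. In one dimension, size $g^{O(1)}$ is achievable by [14], because $\log N=O(g)$.

**Holes and run-length rules.** The obstacle to balancing disappears when nonterminals may contain holes [4]. Our lower bounds persist, even if the algorithm may use holes and run-length rules and competes only with ordinary 2D SLPs (Theorem 7.1).

We do not determine the best polynomial ratio for explicit strings, and we do not prove that a fixed ratio $N^{\epsilon}$ is NP-hard for them. The end of Section 5 explains what the latter would require.

## 2 Preliminaries

**2D strings.** We write $[i..j]=\{i,\dots,j\}$, and all logarithms are binary. A 2D string is a rectangular array of symbols. Its rows and columns are numbered from $0$, starting at the top left. We write $A\,\|\,B$ for $A$ placed to the left of $B$, which requires equal heights. We write $A\ominus B$ for $A$ placed above $B$, which requires equal widths.

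**2D SLPs.** A 2D SLP $\mathcal G$ is an acyclic grammar with a starting nonterminal, in which every nonterminal has exactly one rule: $X\to\sigma$ for a symbol $\sigma$, $X\to Y\,\|\,Z$, or $X\to Y\ominus Z$. Its size $|\mathcal G|$ is the number of nonterminals. The size of the smallest 2D SLP deriving $T$ is denoted by $g(T)$.

Every node of the derivation tree occupies a *rectangle* of $T$, which contains the expansion of its nonterminal. The rectangles of its children are obtained by cutting this rectangle along a line.

We use the following costs without comment. Concatenating $t$ existing nonterminals takes $t-1$ new ones, and repeating one of them $t$ times takes $O(\log t)$. An all-zero $a\times b$ string takes $O(\log (2ab))$. Transposition preserves the size. Empty factors are omitted from concatenations.

An algorithm has *ratio* $\rho$ if it outputs a number between $g(T)$ and $\rho\cdot g(T)$. Lower bounds for such algorithms also apply to algorithms that output a grammar.

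**Monotone formulas.** An *AND–OR–AND formula* is a conjunction of *requirements*. Each requirement is a disjunction of *terms*, and each term is a conjunction of unnegated variables. All of these are nonempty. The size of such a formula $\varphi$ is the number of occurrences of variables. By $\mathrm{opt}(\varphi)$ we denote the least number of true variables in a satisfying assignment. Computing it is the depth-three case of Minimum Monotone Satisfying Assignment [1].

**Theorem 2.1** (Dinur and Safra [11]). *For every $\epsilon>0$, it is NP-hard to approximate $\mathrm{opt}(\varphi)$ within $2^{(\log s)^{1-\epsilon}}$ for AND–OR–AND formulas of size $s$.*

**Hypotheses.** A 3-CNF formula is *$\eta$-unsatisfiable* if every assignment falsifies at least an $\eta$ fraction of its clauses. ETH [15] states that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. Gap-ETH [10, 16] states that, for some $\eta,\delta>0$, satisfiable formulas cannot be distinguished from $\eta$-unsatisfiable ones in time $O(2^{\delta m})$.

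**Theorem 2.2** (Dinur [9], building on Ben-Sasson and Sudan [2]). *There are constants $a,\eta>0$ and a polynomial-time reduction that maps a 3-CNF formula with $m_0$ clauses, for large $m_0$, to one with $m\in[m_0,\,m_0\log^a m_0]$ clauses. Satisfiable formulas are mapped to satisfiable ones, and all others to $\eta$-unsatisfiable ones.*

## 3 Upper Bound for Approximating Two-Dimensional SLPs

We first record what follows from known tools.

**Proposition 3.1.** *Given an $N\times N$ string $T$, one can construct in polynomial time a 2D SLP of size $O(g(T)\cdot N\log N)$ deriving $T$.*

*Proof.* By [4, Section 3], the concatenation of the rows of $T$ has a 1D SLP of size $O(g(T)\cdot N)$. Rytter's algorithm [18] therefore produces a 1D SLP for it of size $O(g(T)\cdot N\log N)$ and depth $O(\log N)$. Each row is a concatenation of $O(\log N)$ of its nonterminals. As in [4], we assemble the rows and stack them, which adds $O(N\log N)$ nonterminals. ∎

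## 4 Gadgets for the Lower Bounds

Both reductions use three gadgets. *Markers* are short strings, and a grammar pays one nonterminal for every marker that appears next to one of its cuts. *Bars* are cheap strings in which every central row contains many markers. A *lock* is an arrangement of bars that forces the grammar to make one of several prescribed cuts.

Throughout this section we fix an integer $k\geq1$ and let
$$K=2^k,\qquad \lambda=2k+3,\qquad U=K\lambda .$$

**Definition 4.1.** For $z\in\{0,1\}^k$, the *marker* $\mu(z)$ is the string $11\,0z_1\,0z_2\cdots0z_k\,0$ of length $\lambda$. A 2D SLP *exposes* a marker if, for some node of its derivation tree, the marker occurs in the bottom row or the rightmost column of the node's rectangle. Columns are read downwards.

A marker ends with $0$ and contains $11$ only at its beginning. Hence, in any 1D string, *two occurrences of markers that share a position coincide*.

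The next lemma combines two observations from [4]. Unlike there, we count over all nodes at once, so that the costs of different cuts add up.

**Lemma 4.2.** *A 2D SLP $\mathcal G$ exposes at most $|\mathcal G|$ distinct markers.*

*Proof.* Suppose that a marker occurs in the bottom row of some nonterminal. Choose such a nonterminal $X$ of the smallest area. Its rule is not terminal, because $\lambda>1$. It is not $X\to Y\ominus Z$, because then $Z$ would have the same bottom row. Thus the rule is $X\to Y\,\|\,Z$. By minimality, the occurrence contains the bottom right position of $Y$. Only one marker can have an occurrence through this position of the bottom row of $X$.

Symmetrically, a marker exposed in a rightmost column is charged to a nonterminal with a rule $X\to Y\ominus Z$, and no two such markers are charged to the same one. Each nonterminal has one rule, so it is charged at most once. ∎

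A *label* is a binary string $u$ of length at most $k$, and $\Lambda$ denotes the empty label. Let $M(u)$ be the set of markers $\mu(z)$ such that $u$ is a prefix of $z$. Thus $M(\Lambda)$ contains all $K$ markers, and distinct labels of equal length have disjoint sets.

Our bars are a periodic, labelled version of the gadget $\mathsf{ShiftBin}$ from [4].

**Definition 4.3.** Let $u$ be a label, $P=|M(u)|$, and $\ell\ge3$. Let $\mathsf{Bin}_u$ be the $P\times\lambda$ string whose rows are the markers of $M(u)$ in lexicographic order. Let $A_0$ be a vertical concatenation of $\ell U/P-1$ copies of $\mathsf{Bin}_u$. For $j\in[0..P-1]$, the $j$-th *strip* is $A_0$ with $j$ zero rows added above and $P-j$ zero rows added below.

The *vertical bar* with label $u$ and length $\ell$ is the $\ell U\times U$ string formed by the $P$ strips from left to right, followed by $U-P\lambda$ zero columns. It *guards* all its rows except the first $U$ and the last $U$. A *horizontal bar* is the transpose of a vertical one, and it guards the corresponding columns.

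**Lemma 4.4.** *Consider a vertical bar with label $u$ and length $\ell$, and let $P=|M(u)|$.*

1. *Every guarded row contains all markers of $M(u)$.*
2. *The bar has a 2D SLP of size $O(k+\log\ell)$.*
3. *For $\ell=4$, its upper and lower halves can be derived with $O(P+k)$ nonterminals.*

*Proof.* (1) Let $U\le y<(\ell-1)U$. For every $j<P$ we have $0\le y-j<\ell U-P$. So row $y$ of the $j$-th strip is row $(y-j)\bmod P$ of $\mathsf{Bin}_u$. These are all the rows of $\mathsf{Bin}_u$.

(2) Let $E_i^b$ consist of $2^i$ rows equal to $0b$, for $b\in\{0,1\}$. Define
$$B_0=0,\qquad B_{i+1}=(E_i^0\,\|\,B_i)\ominus(E_i^1\,\|\,B_i).$$
Then $\mathsf{Bin}_u$ is $B_{\log P}$ preceded by $P$ copies of the row $11\,0u_1\cdots0u_{|u|}$. This takes $O(k)$ nonterminals, and $A_0$ takes $O(k+\log\ell)$ more.

Next, let $Z_i$ be the all-zero $2^i\times2^i\lambda$ string, and define
$$A_{i+1}=(A_i\ominus Z_i)\,\|\,(Z_i\ominus A_i).$$
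By induction, $A_i$ consists of $2^i$ copies of $A_0$ shifted down by $0,1,\dots,2^i-1$ rows. Each step costs $O(1)$ nonterminals. The bar is $A_{\log P}$ with one zero row and the zero columns appended.

(3) The upper half of the $j$-th strip consists of $j$ zero rows, $2U/P-1$ copies of $\mathsf{Bin}_u$, and the first $P-j$ rows of $\mathsf{Bin}_u$. Its lower half consists of the last $j$ rows of $\mathsf{Bin}_u$, then $2U/P-1$ copies of $\mathsf{Bin}_u$, and $P-j$ zero rows.

We derive all markers of $M(u)$ with $O(P+k)$ nonterminals by sharing their common prefixes. Adding one row at a time, $O(P+k)$ further nonterminals give every initial and final block of rows of $\mathsf{Bin}_u$, and every zero block of width $\lambda$ and height at most $P$. The block of $2U/P-1$ copies is derived once. Each half of a strip then costs $O(1)$, and it remains to concatenate them and append the zero columns. ∎

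We now arrange the bars on a grid of *cells* of size $U\times U$. In cell coordinates, a vertical bar of length $\ell$ occupies $\ell$ consecutive cells of one column, and it guards all of them except the first and the last.

**Definition 4.5** (see Figure 1). Let $D$ be a $p\times q$ matrix, indexed from $1$, whose entries are labels or $\bot$. The string $\mathsf{Lock}(D)$ has cell rows $[0..4p+7]$ and cell columns $[0..q+4]$. It contains the following pairwise disjoint bars and is zero elsewhere.

| Bar | Direction | Label | Cell rows | Cell columns |
|---|---|---|---|---|
| top | horizontal | $\Lambda$ | $1$ | $[0..q+2]$ |
| bottom | horizontal | $\Lambda$ | $4p+6$ | $[2..q+4]$ |
| right | vertical | $\Lambda$ | $[0..3]$ | $q+3$ |
| left | vertical | $\Lambda$ | $[4p+4..4p+7]$ | $1$ |
| wall $i$, for $i\in[0..p]$ | vertical | $\Lambda$ | $[4i+2..4i+5]$ | $2$ |
| $(i,j)$, for $D[i][j]\ne\bot$ | vertical | $D[i][j]$ | $[4i..4i+3]$ | $j+2$ |

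For $i\in[1..p]$, *door $i$* is the horizontal line between cell rows $4i+1$ and $4i+2$. The *bars of door $i$* are the bars $(i,j)$. The door halves each of them and crosses no other bar. For $j\in[1..q]$, the $j$-th *shaft* is the part of cell column $j+2$ in cell rows $[2..4p+5]$.

```
. . . . . R .
T T T T T R .
. . w . . R .
. . w . . R .
. . w a b . .
. . w a b . .
-------------  door 1
. . w a b . .
. . w a b . .
. . w c d . .
. . w c d . .
-------------  door 2
. . w c d . .
. . w c d . .
. L w . . . .
. L w . . . .
. L B B B B B
. L . . . . .
```

*Figure 1: The lock for the requirement $(a\wedge b)\vee(c\wedge d)$, with one character per cell. The bars T, R, B, L form a pinwheel, and the cells marked w form three wall bars.*

The pinwheel prevents the grammar from taking the lock apart from the outside. The wall leaves only the doors as places to cut it.

**Lemma 4.6.** *If a 2D SLP derives a string containing $\mathsf{Lock}(D)$, then there is an $i\in[1..p]$ such that it exposes all markers of $M(D[i][j])$ for every $j$ with $D[i][j]\neq\bot$.*

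*Proof.* Fix an occurrence of the lock. Its *core* is the rectangle formed by cell rows $[1..4p+6]$ and cell columns $[1..q+3]$. Every vertical bar lies within the columns of the core, and every horizontal bar lies within its rows.

Consider the lowest node of the derivation tree whose rectangle contains the core. No child contains the core, so the line separating the children passes through it.

Suppose that the line is vertical. Then the rightmost column of the left child contains a complete column of the core. The top bar guards cell columns $[1..q+1]$ and the bottom bar guards $[3..q+3]$. Together they guard every column of the core. By Lemma 4.4(1), all $K$ markers are exposed, and any $i$ will do.

Suppose that the line is horizontal. Then the bottom row of the upper child contains a complete row of the core. If this row lies in cell row $4i+1$ or $4i+2$ for some $i\in[1..p]$, then every bar of door $i$ guards it, and we are done by Lemma 4.4(1).

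The remaining cell rows of the core are guarded as follows: $1$ and $2$ by the right bar, $4i+3$ and $4i+4$ by wall $i$ for $i\in[0..p]$, and $4p+5$ and $4p+6$ by the left bar. These bars have label $\Lambda$, so again all $K$ markers are exposed. ∎

Conversely, after cutting along any one door, the rest of the lock comes apart without cutting another bar.

**Lemma 4.7.** *Fix $i\in[1..p]$. Suppose that we have nonterminals for the two pieces into which door $i$ divides each shaft. Then $O(q+k+\log p)$ further nonterminals derive $\mathsf{Lock}(D)$.*

*Proof.* By Lemma 4.4(2), the bars with label $\Lambda$ cost $O(k+\log q)$. We build the two sides of the door separately.

For the upper side, concatenate horizontally two zero cell columns, a stack of $i$ wall bars, and the $q$ upper pieces of the shafts. This gives cell rows $[2..4i+1]$ of cell columns $[0..q+2]$. Place the top bar and a zero cell row above it. Then attach cell columns $q+3$ and $q+4$ on the right. They contain only the right bar and zeros.

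For the lower side, concatenate a stack of $p+1-i$ wall bars, the $q$ lower pieces, and two zero cell columns. This gives cell rows $[4i+2..4p+5]$ of cell columns $[2..q+4]$. Place the bottom bar and a zero cell row below it. Then attach cell columns $0$ and $1$ on the left. They contain only the left bar and zeros.

We used $O(q)$ concatenations, two stacks, and $O(1)$ zero rectangles. ∎

## 5 Lower Bound for Explicitly Given Strings

In this section we prove our main theorem.

**Theorem 5.1.** *Consider approximating $g(T)$ for an explicitly given $T\in\{0,1\}^{N\times N}$.*

(a) *Unless P = NP, there is no $\epsilon>0$ for which a polynomial-time algorithm has ratio $2^{(\log N)^{1-\epsilon}}$.*

(b) *There is a constant $c>0$ such that, under ETH, no polynomial-time algorithm has ratio $N^{c/\log\log\log N}$.*

(c) *Under Gap-ETH, for every $C$ there is an $\epsilon>0$ such that no algorithm running in time $O(N^C)$ has ratio $O(N^{\epsilon})$. In particular, no polynomial-time algorithm has ratio $N^{o(1)}$.*

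All three parts follow from one reduction. A requirement becomes a lock, a term becomes a door, and a variable becomes a label. Setting a variable to true corresponds to paying for the two halves of its bar, which can then be reused in every lock.

**Lemma 5.2.** *Given an AND–OR–AND formula $\varphi$ of size $s\ge2$, one can construct in polynomial time an integer $W$ and a string $T\in\{0,1\}^{N\times N}$, with $N=O(s^4\log s)$, such that*
$$W\cdot\mathrm{opt}(\varphi)\;\le\; g(T)\;=\;O(W\cdot\mathrm{opt}(\varphi)).$$

*Proof.* Let $W$ be the smallest power of two that is at least $s^2$, and let $k=\log W+\lceil\log s\rceil$. Give the variables distinct labels of length $\lceil\log s\rceil$. Their sets of markers are disjoint and have size $W$ each.

For a requirement with $p$ terms, form a $p\times s$ matrix whose $i$-th row lists the labels of the variables of the $i$-th term, padded with $\bot$. Stack the locks of all these matrices vertically. There are at most $s$ terms in total, so both dimensions are at most $N=12sU=O(s^4\log s)$. Pad with zeros to obtain an $N\times N$ string $T$.

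For the lower bound, let $\mathcal G$ derive $T$. Set a variable with label $u$ to true if $\mathcal G$ exposes all of $M(u)$. By Lemma 4.6, every requirement has a term whose variables are all true. Hence at least $\mathrm{opt}(\varphi)$ variables are true, and Lemma 4.2 gives $|\mathcal G|\ge W\cdot\mathrm{opt}(\varphi)$.

For the upper bound, fix an optimal assignment. By Lemma 4.4, the bars of all variables cost $O(sk)$. The halves of the bars of the true variables cost $O((W+k)\cdot\mathrm{opt}(\varphi))$.

In each lock, choose the door of a satisfied term. If the lock has $p$ doors, then each piece of a shaft is a vertical concatenation of $O(p)$ zero cells, whole bars, and halves of bars of true variables. The pieces in all locks therefore cost $O(s^2)$. Applying Lemma 4.7 to every lock, stacking, and padding add $O(s^2+sk)$. As $k=O(\log s)$ and $\mathrm{opt}(\varphi)\geq 1$, the total is $O(W\cdot\mathrm{opt}(\varphi))$. ∎

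For parts (b) and (c) we need formulas with a larger gap than in Theorem 2.1. The idea is to take almost linearly many *unordered* repetitions of a 3-CNF formula. It is due to Dinur [10], who used it for label cover. We include a direct proof of the version that we need. It uses the information-theoretic method from parallel repetition [17, 13].

**Lemma 5.3.** *Given a 3-CNF formula $\psi$ with $m$ clauses and an integer $2\le r\le m/2$, one can in time $(m/r)^{O(r)}$ either certify that $\psi$ is unsatisfiable, or construct an integer $J$ and an AND–OR–AND formula $\varphi$ with the following properties.*

1. *If $\psi$ is satisfiable, then $\mathrm{opt}(\varphi)\le2J$.*
2. *If $\psi$ is $\eta$-unsatisfiable, then $\mathrm{opt}(\varphi)\ge J\cdot2^{\eta^2r/10}$.*

*Proof.* Sample clauses $C_1,\dots,C_{2r}$ independently and uniformly. Then, independently for each $i$, sample a uniform variable $X_i$ of $C_i$. Let $\mathbf C=\{C_1,\dots,C_{2r}\}$ and $\mathbf S=\{X_1,\dots,X_r\}$.

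Let $J$ be the number of nonempty sets $S$ of at most $r$ variables of $\psi$. For each of them, let $w_S=1+\lfloor J\cdot\Pr[\mathbf S=S]\rfloor$. The probabilities can be computed by inclusion–exclusion, and $\sum_Sw_S\le2J$.

The variables of $\varphi$ are $y_{S,\beta,t}$, where $\beta\in\{0,1\}^S$ and $t\in[1..w_S]$. For every nonempty set $\mathcal C$ of at most $2r$ clauses, $\varphi$ has the requirement
$$\bigvee_{\alpha}\ \bigwedge_{S}\ \bigwedge_{t\in[1..w_S]}y_{S,\alpha|_S,t}.$$
Here $\alpha$ ranges over the assignments to the variables of $\mathcal C$ that satisfy $\mathcal C$, and $S$ ranges over the nonempty sets of at most $r$ of these variables. If no such $\alpha$ exists, then $\psi$ is unsatisfiable. The size of $\varphi$ and the construction time are $(m/r)^{O(r)}$.

If $\alpha$ satisfies $\psi$, then setting all variables $y_{S,\alpha|_S,t}$ to true satisfies $\varphi$. This proves (1).

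For (2), fix an assignment satisfying $\varphi$. Let $L_S$ be the set of those $\beta$ for which all $y_{S,\beta,t}$ are true. The number of true variables is at least $\sum_Sw_S|L_S|\ge J\cdot\mathbb E|L_{\mathbf S}|$. For each $\mathcal C$, fix an assignment $\alpha_{\mathcal C}$ whose term is satisfied, and let $Y_i=\alpha_{\mathbf C}(X_i)$.

Write $H$ for entropy and $I$ for mutual information. For $i\in[1..r]$, define
$$Z_i=(X_j,Y_j)_{j<i},\qquad h_i=H(Y_{\le i}\mid X_{\le i}),\qquad I_i=I(Z_i;C_i),\qquad E_i=H(Y_i\mid X_i,Z_i),$$
and let $h_0=0$. Since $\alpha_{\mathbf C}|_{\mathbf S}\in L_{\mathbf S}$, we have $h_r\le\mathbb E\log|L_{\mathbf S}|\le\log\mathbb E|L_{\mathbf S}|$. It thus suffices to show that $h_r\ge\eta^2r/10$. We need three inequalities.

First, $C_i,\dots,C_{2r}$ are independent of each other and of $X_{<i}$. Moreover, the pair $(Z_i,C_j)$ has the same distribution for all $j\ge i$, because $\alpha_{\mathbf C}$ depends only on the set $\mathbf C$. Therefore
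$$r\,I_i\le\sum_{j\ge i}I(Z_i;C_j)\le I(Z_i;C_{\ge i})=I(Y_{<i};C_{\ge i}\mid X_{<i})\le h_{i-1}.\tag{5.1}$$

Second, $X_i$ is independent of $X_{<i}$, and given $C_i$ it is independent of $Z_i$. So $I(Y_{<i};X_i\mid X_{<i})=I(Z_i;X_i)\le I_i$, and the chain rule gives
$$h_i=H(Y_{<i}\mid X_{\le i})+E_i\ge h_{i-1}-I_i+E_i.\tag{5.2}$$

Third, we claim that
$$I_i+E_i\ge\eta^2/4.\tag{5.3}$$
Assume that $I_i<\eta^2/4$, as otherwise there is nothing to prove. Let $F_z(x)$ be the more likely value of $Y_i$ given $Z_i=z$ and $X_i=x$, chosen arbitrarily if this event is impossible. Each assignment $F_z$ falsifies at least an $\eta$ fraction of the clauses. By Pinsker's inequality, the distribution of $(Z_i,C_i)$ is within total variation distance $\sqrt{I_i}<\eta/2$ of the product of its marginals. Hence $F_{Z_i}$ falsifies $C_i$ with probability at least $\eta/2$.

In that event, $F_{Z_i}$ and $\alpha_{\mathbf C}$ differ on one of the at most three variables of $C_i$. Given all the clauses and $Z_i$, the variable $X_i$ is uniform among them. So $\Pr[Y_i\ne F_{Z_i}(X_i)]\ge\eta/6$. A bit that equals $1$ with probability $\theta$ has entropy at least $2\min(\theta,1-\theta)$. Thus $E_i\ge\eta/3$, which proves (5.3).

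Combining the three inequalities gives $h_i\ge(1-2/r)\,h_{i-1}+\eta^2/4$. Consequently,
$$h_r\ge\frac{\eta^2r}{8}\bigl(1-(1-2/r)^r\bigr)\ge\frac{\eta^2r}{8}(1-e^{-2})\ge\frac{\eta^2r}{10}.\qquad∎$$

*Proof of Theorem 5.1.* (a) By Lemma 5.2, such an algorithm would approximate $\mathrm{opt}(\varphi)$ within $O(2^{(5\log s)^{1-\epsilon}})$. For large $s$ this is at most $2^{(\log s)^{1-\epsilon/2}}$, so P = NP by Theorem 2.1.

For the other parts, apply Lemma 5.3 and then Lemma 5.2. For an absolute constant $c_1$, both $N$ and the construction time are at most $2^{c_1r\log(m/r)}$. We have $g(T)=O(WJ)$ if $\psi$ is satisfiable, and $g(T)\ge WJ\cdot2^{\eta^2r/10}$ if it is $\eta$-unsatisfiable. So any ratio $o(2^{\eta^2r/10})$ distinguishes the two cases.

(b) Start from a formula with $m_0$ clauses, apply Theorem 2.2, and take $r=\lceil m_0/\log m_0\rceil$. Then $\log N\le L$, where
$$L=c_1(a+1)\,r\log\log m_0=o(m_0).$$
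A polynomial-time algorithm thus runs in time $2^{o(m_0)}$. Since $\log\log L=(1+o(1))\log\log m_0$, its ratio is at most
$$2^{cL/\log\log L}=2^{(1+o(1))\,c\,c_1(a+1)\,r}.$$
For $c=\eta^2/(20c_1(a+1))$, this contradicts ETH.

(c) Let $\eta$ and $\delta$ be as in Gap-ETH, and take $r=\lceil m/\tau\rceil$ for a constant $\tau$. Then $\log N\le c_1r\log\tau$. If $\tau$ is large enough in terms of $C$ and $\delta$, the total running time is $O(2^{\delta m})$. For $\epsilon=\eta^2/(20c_1\log\tau)$ we have $N^\epsilon\le2^{\eta^2r/20}$, which contradicts Gap-ETH. ∎

Strengthening part (a) to a fixed power of $N$ is a question about monotone satisfying assignments. By Lemma 5.2, polynomial-factor NP-hardness for AND–OR–AND formulas would suffice. Conversely, $g(T)$ is the least weight of a satisfying assignment of a monotone circuit of polynomial size. The circuit has one input for each distinct substring of $T$. It declares a substring derivable if its input is true, and it is either a single symbol or a concatenation of two derivable substrings. So NP-hardness of the ratio $N^\epsilon$ would imply polynomial-factor NP-hardness for monotone circuits. We are not aware of such a result.

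## 6 Lower Bound for Compressed Strings

When the input is compressed, a single lock can have exponentially many doors. This gives a tight bound assuming only P ≠ NP.

**Theorem 6.1.** *Fix $\epsilon>0$ and $c\geq1$. Unless P = NP, no polynomial-time algorithm, given a 2D SLP of size $n$ deriving a binary string $T$, always outputs a 2D SLP of size at most $n^{1-\epsilon}g(T)^c$ deriving $T$.*

*Proof.* We may assume that $\epsilon<1$. Let $\psi$ be a 3-CNF formula with $v$ variables and $q$ clauses, and let $s=v+q$. Fix an integer $b>2c/\epsilon$, and choose $k$ so that $s^b\le K<2s^b$.

Let $D$ be the $2^v\times q$ matrix with one row per assignment, in lexicographic order. Set $D[i][j]=\Lambda$ if the $i$-th assignment falsifies the $j$-th clause, and $D[i][j]=\bot$ otherwise. Let $T=\mathsf{Lock}(D)$.

Apart from two zero cells at each end, the $j$-th shaft is a sequence of $2^v$ blocks. Each block is a bar or four zero cells. Fixing the first $t$ variables selects a run of $2^{v-t}$ consecutive blocks. The content of this run depends only on $t$ and on whether the fixed variables already satisfy the $j$-th clause. So $O(v)$ nonterminals derive all such runs.

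For any $i$, the blocks before the $i$-th one form a concatenation of at most $v$ runs, and so do the blocks after it. Hence, given the halves of the $i$-th block, both pieces of the shaft at door $i$ cost $O(v)$ nonterminals. We draw three conclusions.

1. Using door $1$, Lemma 4.4(3), and Lemma 4.7, we can construct in polynomial time a 2D SLP for $T$ of size $n=O(K+s^2)=O(K)$.
2. If $\psi$ is satisfiable, then some door has no bars, and the halves of its blocks are zero. By Lemma 4.7, $g(T)=O(qv+k)=O(s^2)$.
3. If $\psi$ is unsatisfiable, then every door has a bar with label $\Lambda$. By Lemmas 4.6 and 4.2, $g(T)\ge K$.

Run the assumed algorithm on the grammar from (1). In the satisfiable case, its output has size $O(K^{1-\epsilon}s^{2c})=o(K)$. In the unsatisfiable case, it has size at least $K$. This decides satisfiability for all large $s$. ∎

## 7 Allowing Holes and Run-Length Rules

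We finally consider two extensions of 2D SLPs. A *run-length rule* [5] concatenates any number of copies of one nonterminal without a hole, horizontally or vertically. In a grammar *with holes* [4], a nonterminal may derive a rectangle from which one smaller rectangle is missing. At most one argument of a concatenation may have a hole or be a bare hole. A *substitution* $X\to Y(Z)$ fills the hole of $Y$ with $Z$, which may itself have a hole.

We call a grammar with both features *extended*. Its size is again the number of nonterminals, and its starting nonterminal has no hole.

**Theorem 7.1.** *Theorems 5.1 and 6.1 remain true for algorithms that may output an extended 2D SLP, with the guarantee still measured against $g(T)$.*

*Proof.* Let $\mathcal G$ be an extended 2D SLP deriving $T$. Carrying out all substitutions gives a tree $\mathcal T$ of concatenations, in which a run-length node has many children. The rectangles of its nodes are pairwise nested or disjoint. We define exposed markers with respect to $\mathcal T$.

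The proof of Lemma 4.6 still applies, since some line between two consecutive children passes through the core. It remains to replace Lemma 4.2 by the following claim, which changes our lower bounds on the size by a factor of at most $4$.

**Claim 7.2.** *$\mathcal G$ exposes at most $4|\mathcal G|$ distinct markers.*

By symmetry, it is enough to bound the markers exposed in bottom rows by $2|\mathcal G|$. Let $\omega$ be an occurrence of a marker in the bottom row of a rectangle of $\mathcal T$. Let $R$ be the smallest rectangle of $\mathcal T$ containing $\omega$. Then $\omega$ lies in the bottom row of $R$ as well. Any rectangle of $\mathcal T$ that meets $\omega$ without containing it lies inside $R$ and reaches the bottom row of $R$. Therefore *$\omega$ contains a bottom corner of every such rectangle*.

Now consider the derivation tree of $\mathcal G$ itself. Each of its nodes occupies a *region*, which is a rectangle of $\mathcal T$ with the hole, if any, removed. The content of the region depends only on the nonterminal, and the regions of the children partition it. Take the lowest node whose region contains $\omega$, and let $X$ be its nonterminal. Then $\omega$ meets the regions of at least two children. There are three cases.

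- If $X$ is a concatenation of $Y$ and $Z$, then the rectangle of $Y$ meets $\omega$ without containing it. So $\omega$ contains one of its two bottom corners.
- If $X\to Y(Z)$, the same holds for the rectangle of $Z$.
- If $X$ has a run-length rule, then the rule is horizontal, and $\omega$ lies in the bottom row of $X$ and crosses a boundary between copies. Shifting $\omega$ left by a multiple of the width of a copy gives an occurrence that contains the bottom right corner of the first copy.

In every case, the marker has a horizontal occurrence in the expansion of $X$ through one of at most two positions determined by $X$. Occurrences of markers that share a position coincide, so at most two markers are charged to $X$. This proves the claim and the theorem. ∎
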